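\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L^p_\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{\bf Exact thresholds for stochastic flows and uniqueness in law for SDEs with drifts in Lebesgue--H\"older spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\hrulefill

\noindent{\bf Abstract} We determine the moduli of continuity $\omega$ for which the equation $dX_t=b(t,X_t)dt+dW_t$ is well posed for all linearly growing drifts in $L^p([0,T];\mathcal C^\omega_l(\R^n;\R^n))$, $1\le p<2$. Write $\omega(r)=r^{2/p-1}\rho(r)$ and $\rho^*(r)=\max_{r\le s\le1}\rho(s)$. Every such drift generates a stochastic flow of homeomorphisms if and only if $\int_0 r^{-1}\rho^*(r)^{-p}dr=\infty$. The same condition characterizes path-by-path uniqueness and, for $n\ge2$, both strong existence and pathwise uniqueness. Uniqueness in law has a different threshold: for monotone $\rho$, it holds for every such drift if and only if $\int_0 r^{-1}\rho^*(r)^{-p}(\log\log\frac1r)^{p-1}dr=\infty$. Both thresholds lie beyond the scaling-critical class, and both reduce to Osgood's condition at $p=1$. The first condition remains sufficient for variable, uniformly elliptic diffusion coefficients.

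\noindent\hrulefill

\section{Introduction}\label{sec1}
For ordinary differential equations, Osgood's condition \cite{Osg} identifies the moduli of continuity that force uniqueness. Noise enlarges the class of admissible vector fields, and one would like to describe the larger class with the same precision. We give such a description for the stochastic differential equation (SDE) in $\R^n$
\begin{equation}\label{sde}
dX_t=b(t,X_t)dt+dW_t,\qquad t\in[s,T],\quad X_s=x,
\end{equation}
where $W$ is an $n$-dimensional Brownian motion, and the drift is continuous in space and $L^p$ in time with $1\le p<2$.

Strong solutions for bounded measurable drifts go back to Zvonkin \cite{Zvo} and Veretennikov \cite{Ver}, and Davie \cite{Dav} proved uniqueness for almost every Brownian path. Krylov and R\"ockner \cite{KR} treated the subcritical Ladyzhenskaya--Prodi--Serrin range; see \cite{ALL} for path-by-path uniqueness there. Critical drifts were studied by Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}, R\"ockner and Zhao \cite{RZ}, Krylov \cite{Kry}, and Luo and Zhao \cite{LZ}. The last work constructs flows for a class that contains $L^2_tL^\infty_x$.

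For $p<2$, spatial regularity must compensate for the lack of integrability in time, and the scaling-critical space is $L^p_t\mathcal C^{2/p-1}_x$. Galeati and Gerencs\'er \cite{GG} proved well-posedness for H\"older exponents above $2/p-1$ and non-uniqueness in law below it; see also Wei, Hu and Yuan \cite{WHY}. On the critical line, Wei, Wang, Lv and Duan \cite{WWLD} constructed a flow of homeomorphisms for the modulus $r^{2/p-1}\rho(r)$, provided that $\rho$ is slowly varying and $\rho^{2p/(5p-2)}$ is a Dini function. They also discuss an earlier result under a Lorentz condition in time. Their paper leaves open the case $\rho\equiv1$, the necessity of the condition on $\rho$, and the extension to variable diffusion coefficients.

Additive SDEs that are unique in law but have no strong solution were found only recently. The drifts of Hess-Childs and Rowan \cite{HR} lie in $L^\infty_t\mathcal C^{-\eps}_x\cap L^1_t\mathcal C^0_x$, and those of Luo and Zhao \cite{LZ} lie in $L^\infty_tL^n_x$. These examples do not locate a threshold in terms of the modulus of continuity.

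We find necessary and sufficient conditions on $\rho$. They allow $\rho$ to be unbounded, and they differ for strong and for weak well-posedness.

\subsection{Main results}
A \emph{modulus} is a continuous, nondecreasing, concave function $\omega:[0,1]\to[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$. Let $\LL=L^p([0,T];\mathcal C_l^\omega(\R^n;\R^n))$ be the set of Borel maps $b:[0,T]\times\R^n\to\R^n$ such that, for some $f\in L^p(0,T)$,
\begin{equation}\label{class}
|b(t,0)|\le f(t),\qquad |b(t,x)-b(t,y)|\le f(t)\,\omega(|x-y|)\quad\text{for }|x-y|\le1.
\end{equation}
Such drifts grow at most linearly, and weak solutions of \eqref{sde} exist by the usual compactness argument. Throughout the paper,
\[
1\le p<2,\qquad \alpha=\frac2p-1\in(0,1],\qquad \rho(r)=\frac{\omega(r)}{r^\alpha},\qquad \rho^*(r)=\max_{r\le s\le1}\rho(s).
\]
The two conditions are
\begin{gather}
\int_0^1\frac{dr}{r\,\rho^*(r)^p}=\infty,\tag{S}\label{S}\\
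\int_0^1\frac{(\log\log(3/r))^{p-1}}{r\,\rho^*(r)^p}\,dr=\infty.\tag{W}\label{W}
\end{gather}

\begin{definition}
(i) Following \cite{Kun}, a \emph{stochastic flow of homeomorphisms} is a random field $X_{s,t}(x)$, $0\le s\le t\le T$, with two properties. First, each $X_{s,\cdot}(x)$ is a solution adapted to the completed filtration of the increments of $W$ after time $s$. Second, almost surely the maps $X_{s,t}$ are homeomorphisms of $\R^n$, both $X_{s,t}(x)$ and $X_{s,t}^{-1}(x)$ are continuous in $(s,t,x)$, and $X_{s,t}=X_{r,t}\circ X_{s,r}$ for $s\le r\le t$.

(ii) \emph{Path-by-path uniqueness} holds if almost surely, for all $(s,x)$ simultaneously, the equation $X_t=x+\int_s^tb(r,X_r)dr+W_t-W_s$ has exactly one continuous solution.
\end{definition}

Pathwise uniqueness and uniqueness in law refer to all weak solutions, without auxiliary conditions.

\begin{theorem}\label{thS}
Let $n\ge1$ and let $\omega$ be any modulus. The following are equivalent.
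\begin{enumerate}
\item[(i)] Condition \eqref{S} holds.
\item[(ii)] For every $b\in\LL$, SDE \eqref{sde} generates a stochastic flow of homeomorphisms.
\item[(iii)] For every $b\in\LL$, path-by-path uniqueness holds.
\end{enumerate}
If $n\ge2$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(iv)] For every $b\in\LL$ and every $(s,x)$, pathwise uniqueness holds.
\item[(v)] For every $b\in\LL$ and every $(s,x)$, a strong solution exists.
\end{enumerate}
More precisely, if $n\ge2$ and \eqref{S} fails, there is a divergence-free $b\in\LL$ with the following property. Started at time $0$ from the origin, or from Lebesgue-almost any point, the equation is unique in law and has no strong solution.
\end{theorem}

\begin{theorem}\label{thW}
Let $n\ge1$. If \eqref{W} holds, then \eqref{sde} is unique in law for every $b\in\LL$ and every $(s,x)$; for $n=1$ it is also pathwise unique. If \eqref{W} fails and $\rho$ is monotone near zero, then uniqueness in law fails for some $b\in\LL$.
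\end{theorem}

We obtain the sufficiency of \eqref{S} for the more general equation
\begin{equation}\label{sdes}
dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t,\qquad X_s=x.
\end{equation}
Here $\sigma:[0,T]\times\R^n\to\R^{n\times n}$ is Borel and, for some $\Gamma\ge1$,
\begin{equation}\label{sig}
\Gamma^{-1}|\xi|\le|\sigma(t,x)^\top\xi|\le\Gamma|\xi|,\qquad|\sigma(t,x)-\sigma(t,y)|\le\Gamma|x-y|.
\end{equation}
We call $\sigma$ \emph{smooth} if, in addition, each of its spatial derivatives is bounded on $[0,T]\times\R^n$.

\begin{theorem}\label{thV}
Assume \eqref{S} and \eqref{sig}, and let $b\in\LL$.
\begin{enumerate}
\item[(i)] For every $(s,x)$, SDE \eqref{sdes} has a strong solution and pathwise uniqueness holds.
\item[(ii)] If $\sigma$ is smooth, these solutions form a stochastic flow of homeomorphisms.
\item[(iii)] If $\sigma=I$, path-by-path uniqueness holds.
\end{enumerate}
\end{theorem}

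\begin{example}
Let $1<p<2$. If $\omega(r)$ is a multiple of $r^{2/p-1}(\log\frac1r)^\beta$ near zero, then \eqref{S} and \eqref{W} both hold exactly when $\beta\le1/p$. The two thresholds separate on the next scale. Suppose that, near zero, $\omega(r)$ is a multiple of
\[
r^{\frac2p-1}\Big(\log\frac1r\Big)^{1/p}\Big(\log\log\frac1r\Big)^\beta .
\]
The table records whether each property holds for all $b\in\LL$.
\begin{center}
\begin{tabular}{l|ccc}
&$\beta\le1/p$&$1/p<\beta\le1$&$\beta>1$\\\hline
flow of homeomorphisms, $n\ge1$&yes&no&no\\
strong existence, $n\ge2$&yes&no&no\\
pathwise uniqueness, $n\ge2$&yes&no&no\\
pathwise uniqueness, $n=1$&yes&yes&no\\
uniqueness in law, $n\ge1$&yes&yes&no
\end{tabular}
\end{center}
\end{example}

\begin{remark}
(i) Condition \eqref{S} holds whenever $\rho$ is bounded. Thus, for $1<p<2$, the flow of \cite{WWLD} exists without the Dini and slow variation hypotheses. We do not claim the Lipschitz-type moment bound in $x$ that is proved there under those hypotheses.

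(ii) For $p=1$, concavity gives $\rho^*(r)=\omega(r)/r$, and both \eqref{S} and \eqref{W} become Osgood's condition $\int_0dr/\omega(r)=\infty$. At the other endpoint $p=2$, which we do not treat, $\rho=\omega$ is bounded and both conditions are void. This agrees with \cite{LZ}.
\end{remark}

\subsection{Main analytic ingredient}
The Zvonkin transform in \cite{WWLD} needs a solution of the Kolmogorov equation with bounded gradient, which the Dini condition provides. We work instead with the flow $\Phi^N$ of the drift mollified at scale $2^{-N}$. The main estimate states that, for every $\eps>0$,
\[
|\nabla\Phi^N_{s,t}|\lesssim2^{\eps N}\exp\Big(C_\eps\,\rho^*(2^{-N})^p\int_s^t(1+f^p)\,dr\Big).
\]
Gr\"onwall's inequality alone would put $2^N\omega(2^{-N})\int_s^tf$ in the exponent. The factor $2^{\eps N}$ is harmless because, at the scales that matter, the mollification error is at most $2^{-\eta N}$ for a fixed $\eta>0$. Consequently, two solutions can separate from distance $2^{-\eta N}$ to distance $2^{-\eta N/2}$ only over a time interval on which $\int(1+f^p)\gtrsim N\rho^*(2^{-N})^{-p}$. Summation over $N=2^k$ leads to \eqref{S}.

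Several ideas come from earlier work. The closed parabolic system for moments of derivatives is due to \cite{BFGM}, and was used with variable diffusion in \cite{LZ}. Balancing an approximation error against a growing Lipschitz constant is a classical device for Osgood fields; compare \cite{Yud}. Path-by-path uniqueness was derived from the regularity of a flow in \cite{Sha}. Our counterexample for $n\ge2$ uses random alternating shears, as in \cite{Pie,HR}. We replace the central limit argument of \cite{HR} by a negative moment inequality that loses only a constant factor. For Theorem \ref{thW} we use the reflection coupling of \cite{LR} between a weak solution and a regularized one, in the spirit of \cite{KS}. The example of weak non-uniqueness refines that of \cite[Section 1.3]{GG}.

Section \ref{sec2} contains preliminaries. The gradient estimates are stated in Section \ref{sec3} and proved in Section \ref{sec4}. Theorems \ref{thV}, \ref{thS} and \ref{thW} are proved in Sections \ref{sec5}, \ref{sec6} and \ref{sec7}, respectively.

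\medskip\noindent{\bf Notations.} We write $\|\cdot\|_0$ and $\|\cdot\|_2$ for the supremum norm and the $L^2$ norm on $\R^n$, and $B_R$ for the closed ball of radius $R$ about the origin. The letters $C,c$ denote positive deterministic constants that may depend on the data, but not on $N$, $s$, $t$ or $x$.

\section{Preliminaries}\label{sec2}
For $b$ and $f$ as in \eqref{class}, put
\[
g=1+f^p\ge f,\qquad G(s,t)=\int_s^tg(r)dr,\qquad\theta_N=\max_{0\le j\le N}\rho(2^{-j})^p .
\]
The sequence $\theta_N\ge1$ is nondecreasing, and
\begin{equation}\label{om}
\omega(2^{-j})\le\theta_N^{1/p}2^{-\alpha j},\qquad0\le j\le N.
\end{equation}
Since $\omega(r)\le\omega(2r)\le2\omega(r)$, the function $\rho$ varies by a bounded factor on each dyadic interval. Hence \eqref{S} means $\sum_N1/\theta_N=\infty$, and \eqref{W} means $\sum_{N\ge2}(\log N)^{p-1}/\theta_N=\infty$.

Call $N$ \emph{good} if it is a power of two and $\theta_N\le N^2$. After Cauchy condensation, the other powers of two contribute convergent series. Therefore
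\begin{equation}\label{good}
\eqref{S}\ \Longrightarrow\ \sum_{N\text{ good}}\frac N{\theta_N}=\infty,\qquad\quad
\eqref{W}\ \Longrightarrow\ \sum_{N\text{ good}}\frac{N(\log N)^{p-1}}{\theta_N}=\infty.
\end{equation}

Fix a smooth probability density $\phi$ supported in $B_1$. For $N\ge0$ let $\phi_N=2^{nN}\phi(2^N\cdot)$ and $b_N(t)=b(t)*\phi_N$. By \eqref{class},
\begin{equation}\label{moll}
\|b(t)-b_N(t)\|_0\le f(t)\omega(2^{-N}),\qquad\|\nabla^ib_N(t)\|_0\le C_if(t)2^{iN}\omega(2^{-N}),\quad i\ge1.
\end{equation}
The first lemma splits the drift at a frequency that depends on time.

\begin{lemma}\label{split}
For all $t$ and $N$ we can write $b_N(t)=v+w$ with $\|\nabla v\|_0+\|w\|_0^2\le C\theta_Ng(t)$. Consequently, for Schwartz functions $\varphi,\psi$,
\begin{equation}\label{form}
\Big|\int\nabla b_N(t)\,\varphi\psi\,dx\Big|\le C\theta_Ng(t)\|\varphi\|_2\|\psi\|_2+C\sqrt{\theta_Ng(t)}\,\big(\|\nabla\varphi\|_2\|\psi\|_2+\|\varphi\|_2\|\nabla\psi\|_2\big).
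\end{equation}
\end{lemma}
\begin{proof}
Let $\mu=\theta_N^{1/p}f(t)$, and let $j\ge0$ be the least integer with $2^j\ge\mu^{p/2}$. Note that $p(1-\alpha)/2=p-1$ and $p\alpha=2-p$. If $j\le N$, take $v=b_j(t)$. By \eqref{om} and \eqref{moll},
\[
\|\nabla v\|_0\le C\mu2^{(1-\alpha)j}\le C(1+\mu^p),\qquad\|w\|_0^2\le4\mu^22^{-2\alpha j}\le4\mu^p.
\]
If $j>N$, take $w=0$. Then $\|\nabla v\|_0\le C\mu2^{(1-\alpha)N}\le C\mu^p$. In both cases $1+\mu^p\le\theta_Ng(t)$ gives the claim. To obtain \eqref{form}, integrate by parts in the term containing $\nabla w$.
\end{proof}

\begin{lemma}\label{osg}
Assume \eqref{S}. Let $\delta:[s_0,T]\to[0,\infty)$ be continuous with $\delta(s_0)=0$. Suppose that there are $K\ge1$ and $\eta>0$ such that, for all large good $N$ and all $s_0\le s\le t\le T$,
\begin{equation}\label{osgin}
\delta(t)\le K2^{\eta N/4}e^{K\theta_NG(s,t)}\big(\delta(s)+2^{-\eta N}\big).
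\end{equation}
Then $\delta\equiv0$.
\end{lemma}
\begin{proof}
Otherwise, for all large $k$ there is a first time $\tau_k$ at which $\delta=2^{-\eta2^k}$, and $\tau_k<\tau_{k-1}$. If $N=2^k$ is large and good, \eqref{osgin} on $[\tau_k,\tau_{k-1}]$ gives
\[
2^{\eta N/4}\le2Ke^{K\theta_NG(\tau_k,\tau_{k-1})}.
\]
Hence $G(\tau_k,\tau_{k-1})\ge\eta N/(8K\theta_N)$ for large good $N$. These intervals do not overlap, so \eqref{good} contradicts $G(0,T)<\infty$.
\end{proof}

\section{Gradient estimates for regularized flows}\label{sec3}
Let $\sigma$ satisfy \eqref{sig}. Set $\sigma_N=\sigma$ if $\sigma$ is smooth, and $\sigma_N=\sigma*\phi_N$ otherwise. For large $N$ the matrices $\sigma_N$ are bounded and elliptic uniformly in $N$, and
\[
\|\sigma(t)-\sigma_N(t)\|_0\le C2^{-N},\qquad\|\nabla^i\sigma_N(t)\|_0\le C_i2^{(i-1)N},\quad i\ge1.
\]
Let $\Phi^N_{s,t}$ be the flow of \eqref{sdes} with coefficients $(b_N,\sigma_N)$, and let $J^N_{s,t}=\nabla\Phi^N_{s,t}$. After the deterministic time change $t\mapsto G(0,t)$, all spatial derivatives of the coefficients are bounded. The classical theory \cite[Chapter 4]{Kun} therefore applies. The maps $\Phi^N_{s,t}$ are smooth diffeomorphisms, with derivatives continuous in $(s,t,x)$. For fixed $N$, the suprema in $t$ of these derivatives and of $(J^N_{s,t})^{-1}$ have all moments, bounded uniformly in $(s,x)$.

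Let $\pi_N=\{0=t_0<\dots<t_{2^N}=T\}$ be the grid with $G(t_i,t_{i+1})=2^{-N}G(0,T)$. By \eqref{moll},
\begin{equation}\label{grid}
\int_{t_i}^{t_{i+1}}\|\nabla b_N(r)\|_0dr\le C,\qquad\int_{t_i}^{t_{i+1}}\|\nabla^2b_N(r)\|_0dr\le C2^N.
\end{equation}
The next two theorems hold for every modulus.

\begin{theorem}\label{mom}
Let $D=n(n+2)$. For every even $m\ge2$ there is $C_m$ such that, for all large $N$, all $s\le t$ and all $x$,
\[
\E|J^N_{s,t}(x)|^m+\E|J^N_{s,t}(x)^{-1}|^m\le C_m2^{DN}e^{C_m\theta_NG(s,t)}.
\]
\end{theorem}

It is essential that $D$ does not depend on $m$. This is what makes the polynomial loss arbitrarily small.

\begin{theorem}\label{as}
Let $\sigma$ be smooth. For every $\eps>0$ there is $C_\eps$ such that almost surely, for all large $N$ and all $s\le t$ in $\pi_N$,
\[
\sup_{|x|\le N}\big(|J^N_{s,t}(x)|+|J^N_{s,t}(x)^{-1}|\big)\le2^{\eps N}e^{C_\eps\theta_NG(s,t)}.
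\]
\end{theorem}

\section{Proofs of Theorems \ref{mom} and \ref{as}}\label{sec4}
We omit the index $N$ on $\Phi$ and $J$, and let $M$ stand for either $J^\top$ or $J^{-1}$. In both cases
\begin{equation}\label{coc}
M_{s,t}(x)=M_{s,r}(x)M_{r,t}(\Phi_{s,r}(x)),\qquad dM_{s,r}=M_{s,r}\Big(P\,dr+\sum_lP_l\,dW^l_r\Big).
\end{equation}
Here $P$ is the sum of a linear function of $\nabla b_N$ and a quadratic function of $\nabla\sigma_N$, each $P_l$ is linear in $\nabla\sigma_N$, and all are evaluated at $(r,\Phi_{s,r}(x))$.

\begin{proof}[Proof of Theorem \ref{mom}]
\emph{Step 1: rough bounds.} Let $y_{s,t}(x)$ be the flow of the ordinary differential equation $\dot y=b_0(r,y)$. We have $\|\nabla b_0\|_0\le Cf$ and $\|b_N-b_0\|_0\le2f$. Gr\"onwall's inequality gives
\[
|\Phi_{s,t}(x)-y_{s,t}(x)|\le C+C\sup_{s\le r\le t}\Big|\int_s^r\sigma_N(r',\Phi_{s,r'}(x))dW_{r'}\Big|.
\]
Since $\sigma_N$ and $\nabla\sigma_N$ are bounded and $\|\nabla b_N\|_0\le C2^Nf$, we obtain
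\begin{equation}\label{rough}
\PP\big(|\Phi_{s,t}(x)-y_{s,t}(x)|>R\big)\le Ce^{-cR^2},\qquad\E|M_{s,t}(x)|^{2m}\le C_me^{C_m2^N}.
\end{equation}

\emph{Step 2: the system for the moments.} Fix $t$, a unit vector $e$ and a real function $\chi\in\mathcal C_0^\infty(\R^n)$. Define the tensor-valued function
\[
u(s,x)=\E\big[\chi(\Phi_{s,t}(x))\,(M_{s,t}(x)e)^{\otimes m}\big],\qquad s\le t.
\]
By \eqref{rough} and $|y_{s,t}(x)|\ge c|x|-C$, the function $u(s,\cdot)$ is Schwartz, with seminorms bounded uniformly in $s$. These bounds depend on $N$ and serve only to justify the computation.

By \eqref{coc}, $u(s,x)=\E[M_{s,r}(x)^{\otimes m}u(r,\Phi_{s,r}(x))]$ for $s\le r\le t$. It\^o's formula then shows that $u$ is absolutely continuous in $s$ and solves the backward equation
\[
\partial_su+a:\nabla^2u+b_N\cdot\nabla u+\nabla b_N\star u+\sigma_N\star\nabla\sigma_N\star\nabla u+\nabla\sigma_N\star\nabla\sigma_N\star u=0,\qquad u(t)=\chi e^{\otimes m}.
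\]
Here $a=\frac12\sigma_N\sigma_N^\top$, and $\star$ denotes multilinear expressions with constant coefficients depending only on $n$ and $m$. For $0\le k\le n$, the derivative $u_k=\nabla^ku$ satisfies
\begin{multline}\label{uk}
\partial_su_k+a:\nabla^2u_k+b_N\cdot\nabla u_k+\nabla b_N\star u_k+\sigma_N\star\nabla\sigma_N\star\nabla u_k\\
+\nabla(\sigma_N\star\nabla\sigma_N)\star u_k+\nabla\sigma_N\star\nabla\sigma_N\star u_k=F_k.
\end{multline}
The remainder $F_k$ collects the terms containing $u_l$ with $l<k$. Their coefficients involve at most $n+1$ derivatives of $b_N$ and $\sigma_N$, so
\[
|F_k|\le C_m2^{(n+1)N}g\sum_{l<k}|u_l|.
\]

\emph{Step 3: energy estimate.} Multiply \eqref{uk} by $u_k$ and integrate over $\R^n$. The transport term gives $-\frac12\int\operatorname{div}b_N\,|u_k|^2$. We estimate it, and the term $\nabla b_N\star u_k$, by \eqref{form}. We integrate by parts once in the terms containing $a$ and $\nabla(\sigma_N\star\nabla\sigma_N)$. Since $\sigma_N,\nabla\sigma_N$ are bounded and $\theta_Ng\ge1$, the result is
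\[
-\frac12\frac d{ds}\|u_k\|_2^2+c\|\nabla u_k\|_2^2\le C_m\sqrt{\theta_Ng}\,\|\nabla u_k\|_2\|u_k\|_2+C_m\theta_Ng\|u_k\|_2^2+\|F_k\|_2\|u_k\|_2 .
\]
The first term on the right is absorbed by Young's inequality. Put $h_k(s)=e^{-C_m\theta_NG(s,t)}\|u_k(s)\|_2$, with $C_m$ large. Gr\"onwall's inequality yields
\[
h_k(s)\le\|u_k(t)\|_2+C_m2^{(n+1)N}\int_s^tg(r)\sum_{l<k}h_l(r)\,dr.
\]
By induction on $k\le n$ and the embedding $H^n\subset L^\infty$,
\begin{equation}\label{usup}
\|u(s)\|_0\le C_m2^{n(n+1)N}e^{C_m\theta_NG(s,t)}\|\chi\|_{H^n}.
\end{equation}

\emph{Step 4: removal of the cutoff.} Fix $(s,x)$. Choose $\chi\ge0$ equal to one on the ball of radius $2^N$ about $y_{s,t}(x)$, with $\|\chi\|_{H^n}\le C2^{nN}$. Since $m$ is even, $|Me|^m$ is the contraction of $(Me)^{\otimes m}$ over consecutive pairs of indices. By \eqref{rough} and the Cauchy--Schwarz inequality,
\[
\E|M_{s,t}(x)e|^m\le C_m|u(s,x)|+C_m\exp(C_m2^N-c4^N).
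\]
The last term is bounded uniformly in $N$. Use \eqref{usup} and let $e$ run through a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{as}]
Let $s=t_k\le t=t_l$ and let $m>n$ be even. Put $\Lambda=2^{DN}e^{C_m\theta_NG(s,t)}$. Here $C_m$ is so large that the moments of $J$ and $J^{-1}$ of orders $m$, $2m$ and $4m$, on all subintervals of $[s,t]$, are at most $C_m\Lambda$. The chain rule gives
\[
\nabla^2\Phi_{s,t}(x)=\sum_{i=k}^{l-1}J_{t_{i+1},t}(x_{i+1})\,\nabla^2\Phi_{t_i,t_{i+1}}(x_i)\big[J_{s,t_i}(x),J_{s,t_i}(x)\big],\qquad x_i=\Phi_{s,t_i}(x).
\]
By \eqref{grid} and the smoothness of $\sigma$, the $L^{2m}(\Omega)$ norm of $\nabla^2\Phi_{t_i,t_{i+1}}(z)$ is at most $C_m2^N$, uniformly in $z$. Condition successively at $t_{i+1}$ and $t_i$, and sum the at most $2^N$ terms. This gives
\[
\E|\nabla J_{s,t}(x)|^q\le C_m4^{Nq}\Lambda^2,\qquad q\in\{m,2m\}.
\]
Since $\partial_j(J^{-1})=-J^{-1}(\partial_jJ)J^{-1}$, the Cauchy--Schwarz inequality shows that $\E|\nabla M_{s,t}(x)|^m\le C_m4^{Nm}\Lambda^2$ for both choices of $M$. On a cube $Q$ of side $4^{-N}$, Morrey's inequality yields
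\[
\E\sup_Q|M_{s,t}|^m\le\frac{C_m}{|Q|}\int_Q\E\big(|M_{s,t}|^m+4^{-Nm}|\nabla M_{s,t}|^m\big)dx\le C_m\Lambda^2.
\]
The ball $B_N$ is covered by $C2^{3nN}$ such cubes, and there are at most $4^{N+1}$ pairs $(s,t)$. By Chebyshev's inequality, the asserted bound with $C_\eps=2C_m/m$ fails at level $N$ with probability at most $C_m2^{(2D+3n+2-\eps m)N}$. Take $\eps m\ge2D+3n+3$ and apply the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Theorem \ref{thV}}\label{sec5}
Set $\eta=\alpha/3$. By \eqref{om},
\begin{equation}\label{err}
\omega(2^{-N})+2^{-N/2}\le2^{-\eta N}\qquad\text{for all large good }N.
\end{equation}

\noindent{\bf Part I: strong well-posedness.} Weak solutions exist by compactness, because the coefficients are continuous in $x$ and grow at most linearly. By the Yamada--Watanabe theorem \cite{YW}, it suffices to prove pathwise uniqueness.

Fix an even $m\ge4D/\eta$ and write $\|\cdot\|$ for the norm of $L^m(\Omega)$. Let $\xi,\xi'$ be $\mathcal F_r$-measurable. Since $\Phi^N_{r,t}$ is independent of $\mathcal F_r$, Theorem \ref{mom} gives
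\begin{equation}\label{lip}
\|\Phi^N_{r,t}(\xi)-\Phi^N_{r,t}(\xi')\|\le L_N(r,t)\|\xi-\xi'\|,\qquad L_N(r,t)=C2^{\eta N/4}e^{C\theta_NG(r,t)}.
\end{equation}
Let $X$ solve \eqref{sdes} from a deterministic point at time $s_0$. Given $s_0\le s<t$, let $s=r_0<\dots<r_l=t$ consist of $s$, $t$ and the points of $\pi_N$ between them. On $[r_i,r_{i+1}]$ we compare $X$ with $\Phi^N_{r_i,\cdot}(X_{r_i})$. By \eqref{moll}, \eqref{grid}, and the Burkholder--Davis--Gundy and Gr\"onwall inequalities,
\[
\|X_{r_{i+1}}-\Phi^N_{r_i,r_{i+1}}(X_{r_i})\|\le C\omega(2^{-N})G(r_i,r_{i+1})+C2^{-N}(r_{i+1}-r_i)^{1/2}.
\]
As $l\le2^N$, these errors add up to at most $C(\omega(2^{-N})+2^{-N/2})$. We also have the identity
\[
X_t-\Phi^N_{s,t}(X_s)=\sum_{i<l}\Big[\Phi^N_{r_{i+1},t}(X_{r_{i+1}})-\Phi^N_{r_{i+1},t}\big(\Phi^N_{r_i,r_{i+1}}(X_{r_i})\big)\Big].
\]
By \eqref{err} and \eqref{lip}, $\|X_t-\Phi^N_{s,t}(X_s)\|\le CL_N(s,t)2^{-\eta N}$ for large good $N$.

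Let $X'$ be a second solution with the same noise and initial data. The function $\delta(t)=\|X_t-X_t'\|$ is finite and continuous, by linear growth. The last estimate and \eqref{lip} show that it satisfies \eqref{osgin}. Lemma \ref{osg} gives $X=X'$.

\medskip\noindent{\bf Part II: the flow.} Let $\sigma$ be smooth. We remove the noise by conjugation with $\Xi_t=\Phi^0_{0,t}$, the flow with coefficients $(b_0,\sigma)$. Define
\[
\beta(t,y)=(\nabla\Xi_t(y))^{-1}(b-b_0)(t,\Xi_t(y)),
\]
and define $\beta_N$ in the same way with $b_N$ in place of $b$. Below, $K$ and $K_R$ denote finite random constants independent of $N$.

For $m>n$, Morrey's inequality bounds $\E\sup_t\sup_{y\in Q}|(\nabla\Xi_t(y))^{-1}|^m$ uniformly over unit cubes $Q$. Summing over the cubes with the weight $(1+|y|)^{-m}$, we find $|(\nabla\Xi_t(y))^{-1}|\le K(1+|y|)$. Since $\|b-b_0\|_0$ and $\|b_N-b_0\|_0$ are at most $2f$, almost surely
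\begin{equation}\label{growth}
|\beta(t,y)|+|\beta_N(t,y)|\le Kf(t)(1+|y|).
\end{equation}
Moreover, for $|y|\le R$,
\begin{equation}\label{loc}
|(\beta-\beta_N)(t,y)|\le K_Rf(t)\omega(2^{-N}),\qquad|\nabla\beta_N(t,y)|\le K_R2^Nf(t).
\end{equation}
Hence $\beta_N$ generates a flow $\Psi^N_{s,t}$, defined for all $s,t\in[0,T]$ in either order. By the It\^o--Wentzell formula \cite[Section 3.3]{Kun}, $\Xi_t(\Psi^N_{0,t}(x))$ solves the SDE with coefficients $(b_N,\sigma)$. Therefore
\begin{equation}\label{conj}
\Phi^N_{s,t}=\Xi_t\circ\Psi^N_{s,t}\circ\Xi_s^{-1},\qquad s\le t.
\end{equation}

From now on we fix a sample point for which these facts and Theorem \ref{as}, with $\eps=\eta/4$, hold. We claim that for every $R$, all large $N$ and all $s,t\in[0,T]$,
\begin{equation}\label{psi}
\sup_{|y|\le R}|\nabla\Psi^N_{s,t}(y)|\le K_R2^{\eta N/4}e^{C\theta_N|G(s,t)|}.
\end{equation}
By \eqref{growth}, the trajectories of $\beta_N$ that meet $B_R$ stay in a ball independent of $N$. On that ball $\Xi_t$, $\nabla\Xi_t$ and $(\nabla\Xi_t)^{-1}$ are bounded. Thus, for grid times $s\le t$, Theorem \ref{as} and \eqref{conj} bound $\nabla\Psi^N_{s,t}$ and its inverse matrix along these trajectories. For general $s\le t$ there are at most two additional incomplete grid intervals. By \eqref{loc}, each contributes a factor bounded independently of $N$. The bound on the inverse matrix gives \eqref{psi} for $s>t$.

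Let $Y$ solve $\dot Y=\beta(t,Y)$. Differentiating $r\mapsto\Psi^N_{r,t}(Y_r)$ gives the Alekseev--Gr\"obner formula
\[
Y_t-\Psi^N_{s,t}(Y_s)=\int_s^t\nabla\Psi^N_{r,t}(Y_r)\,(\beta-\beta_N)(r,Y_r)\,dr.
\]
If $Y'$ is another solution, choose $R$ so that both stay in $B_R$. By \eqref{err}, \eqref{loc} and \eqref{psi}, the function $\delta=|Y-Y'|$ satisfies \eqref{osgin}. The same holds after reversal of time. By Lemma \ref{osg}, two solutions that agree at one time agree at all times.

The field $\beta$ is continuous in $y$ and satisfies \eqref{growth}. So through each $(s,y)$ there is a global solution, which we have shown to be unique. Denote it by $\Psi_{s,\cdot}(y)$. Uniqueness and the Arzel\`a--Ascoli theorem show that $\Psi_{s,t}(y)$ is jointly continuous, and that $\Psi^N\to\Psi$ locally uniformly in $(s,t,y)$. Uniqueness also gives $\Psi_{r,t}\circ\Psi_{s,r}=\Psi_{s,t}$ for all $r,s,t$. In particular $\Psi_{s,t}^{-1}=\Psi_{t,s}$. Consequently
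\[
X_{s,t}:=\Xi_t\circ\Psi_{s,t}\circ\Xi_s^{-1}=\lim_{N\to\infty}\Phi^N_{s,t}
\]
is a jointly continuous flow of homeomorphisms with jointly continuous inverse. As a limit of $\Phi^N$, it has the required adaptedness. Passing to the limit in the regularized SDE shows that it solves \eqref{sdes}.

\medskip\noindent{\bf Part III: additive noise.} If $\sigma=I$, then $\Xi_t(y)-W_t$ solves an ordinary differential equation for each Brownian path. By the ordinary chain rule, $Y_t\mapsto\Xi_t(Y_t)$ is a bijection between the solutions of $\dot Y=\beta(t,Y)$ and the continuous solutions of the integral form of \eqref{sde}. Part II now gives path-by-path uniqueness. \qed

\section{Proof of Theorem \ref{thS}}\label{sec6}
By Theorem \ref{thV}, (i) implies (ii)--(v). Assume that \eqref{S} fails, so that $\sum_k1/\theta_k<\infty$. For each $k$ choose $j(k)\le k$ such that $\ell_k=2^{-j(k)}$ satisfies $\rho(\ell_k)^p=\theta_k$.

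Our drifts are built from fields of the form $A\ell_k^{-1}\operatorname{Re}(\zeta e^{\ii x\cdot e/\ell_k})e'$, where $A\ge1$, $\zeta\in\mathbb C$, $|\zeta|\le1$, and $e,e'$ are unit vectors. Each acts for a time $\ell_k^2$. Concavity gives $\omega(\ell)\min\{2,r/\ell\}\le2\omega(r)$. Hence such a field is bounded by $f=2A/(\ell_k\omega(\ell_k))$ and satisfies \eqref{class} with this $f$. Its contribution to $\int f^p$ and its duration are
\begin{equation}\label{cost}
\ell_k^2f^p=\frac{(2A)^p\ell_k^{2-p}}{\omega(\ell_k)^p}=\frac{(2A)^p}{\theta_k},\qquad\ell_k^2\le\frac1{\theta_k}.
\end{equation}
Both are summable in $k$.

\medskip\noindent{\bf Case 1: $n\ge2$.} We need the following bound.

\begin{lemma}\label{ball}
Let $B$ be a real Brownian motion and $\mathcal R=|\int_0^1e^{\ii B_t}dt|$. Then $\E\mathcal R^{-1/8}<\infty$.
\end{lemma}
\begin{proof}
Let $0<h<1$ and $\tilde B_t=B_{1-h+t}-B_{1-h}$. Multiply the integral by $e^{-\ii B_{1-h}}$ and take the imaginary part. This gives $\mathcal R\ge|\xi+\int_0^h\sin\tilde B_tdt|$, where $\xi$ is independent of $\tilde B$. The variable $\int_0^h\tilde B_tdt$ is Gaussian with variance $h^3/3$, and $\E\int_0^h|\sin\tilde B_t-\tilde B_t|dt\le Ch^{5/2}$. Thus
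\[
\PP(\mathcal R\le\eps)\le C\eps h^{-3/2}+Ch^{5/2}\eps^{-1}.
\]
The choice $h=\sqrt\eps$ gives $\PP(\mathcal R\le\eps)\le C\eps^{1/4}$.
\end{proof}

\emph{Step 1: the drift.} Let $t_k=\sum_{i\ge k}\ell_i^2$ and $I_k=[t_{k+1},t_k)$. Fix $k_0$ with $t_{k_0}\le T$. Let $e_k$ be the first coordinate vector if $k$ is odd, and the second if $k$ is even. Let $\zeta_k$ be independent variables, uniformly distributed on the unit disc and independent of $W$. Set
\[
b(t,x)=A\ell_k^{-1}\operatorname{Re}\big(\zeta_ke^{\ii x\cdot e_k/\ell_k}\big)\,e_{k-1},\qquad t\in I_k,\quad k\ge k_0,
\]
and $b=0$ at all other times. For every realization of $(\zeta_k)$, the drift is divergence-free and, by \eqref{cost}, belongs to $\LL\cap L^1_tL^\infty_x$. On $[s,T]$ with $s>0$ it has bounded spatial derivatives of all orders.

\emph{Step 2: separation.} Fix $x$. For $m\ge k_0$, let $X^m$ and $Y^m$ solve the equation with drift $b1_{\{t\ge t_{m+1}\}}$ and the same noise, starting at time $0$ from $x$ and $x+\pi2^{-m}e_m$. For $k_0-1\le k\le m$ put
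\[
z_k=(Y^m_{t_{k+1}}-X^m_{t_{k+1}})\cdot e_k,\qquad U_k=|\sin(2^{k-1}z_k)|.
\]
Then $U_m=1$. During $I_k$, the $e_k$-components of the two processes have the increments of $W\cdot e_k$, so their difference stays equal to $z_k$. Hence
\[
z_{k-1}=(Y^m_{t_{k+1}}-X^m_{t_{k+1}})\cdot e_{k-1}+\operatorname{Re}(\zeta_kw_k),\qquad
w_k=\frac A{\ell_k}\big(e^{\ii z_k/\ell_k}-1\big)\int_{I_k}e^{\ii X^m_t\cdot e_k/\ell_k}dt.
\]
The variable $\zeta_k$ is independent of the pair formed by $w_k$ and the first term on the right. By Brownian scaling,
\[
|w_k|=2A\ell_k|\sin(z_k/(2\ell_k))|\,\mathcal R_k,
\]
where $\mathcal R_k$ has the law of $\mathcal R$ and is independent of $z_k$. Iterating $|\sin2y|\le2|\sin y|$ and using $j(k)\le k$, we get
\begin{equation}\label{wk}
2^{k-2}|w_k|\ge\tfrac12AU_k\mathcal R_k.
\end{equation}

Condition on $W$ and on all $\zeta_i$ with $i\ne k$, and write $w=2^{k-2}|w_k|$. Then $2^{k-2}z_{k-1}$ is supported in an interval of length $2w$ and has density at most $1/w$. The set $\{|\sin|\le v\}$ meets this interval in measure at most $Cv(1+w)$. So the conditional probability of $\{U_{k-1}\le v\}$ is at most $Cv(1+1/w)$. With $\nu=1/8$, the conditional mean of $U_{k-1}^{-\nu}$ is therefore at most $C(1+w^{-\nu})$. By \eqref{wk} and Lemma \ref{ball},
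\[
\E U_{k-1}^{-\nu}\le C_0+C_0A^{-\nu}\,\E U_k^{-\nu},
\]
where $C_0\ge1$ is an absolute constant. Fix $A$ with $C_0A^{-\nu}\le1/2$. By induction, $\E U_k^{-\nu}\le2C_0$ for all $k_0-1\le k\le m$. Since $Y^m-X^m$ is constant after $t_{k_0}$,
\[
\E|Y^m_T-X^m_T|^{-\nu}\le C\qquad\text{uniformly in $m$ and $x$}.
\]
By Fatou's lemma and Fubini's theorem, we can fix a realization of $(\zeta_k)$ such that
\begin{equation}\label{sep}
\liminf_{m\to\infty}\E_W|Y^m_T-X^m_T|^{-\nu}<\infty
\end{equation}
for $x=0$ and for almost every $x$. From now on $b$ is deterministic and $x$ is such a point.

Since $b\in L^1_tL^\infty_x$, the triples $(X^m,Y^m,W)$ are tight. Let $(X,Y,W)$ be a limit in law along a subsequence realizing \eqref{sep}. Independence of the future increments of $W$ from the past passes to the limit, so $W$ is a Brownian motion in the joint filtration. As $b$ is continuous in space, both $X$ and $Y$ solve \eqref{sde} from $(0,x)$. Lower semicontinuity gives $\E|Y_T-X_T|^{-\nu}<\infty$. Thus $X_T\ne Y_T$ almost surely, and (iii) and (iv) fail.

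\emph{Step 3: uniqueness in law.} On $I_k$ define
\[
H=A\operatorname{Im}\big(\zeta_ke^{\ii x\cdot e_k/\ell_k}\big)(e_k\otimes e_{k-1}-e_{k-1}\otimes e_k),
\]
and let $H=0$ at other times. Then $H$ is skew-symmetric, its entries are bounded by $A$, and $b\cdot\nabla u=\operatorname{div}(H\nabla u)$. We use the De Giorgi--Nash theorem for nonsymmetric coefficients \cite{Osa,SSSZ}. It states that a bounded weak solution of
\[
\partial_su+\operatorname{div}\big((\tfrac12I+H)\nabla u\big)=0\quad\text{in }(0,t)\times\R^n
\]
satisfies $|u(s,y)-u(s,y')|\le C(\sup|u|)(|y-y'|/\sqrt{t-s})^\gamma$, where $C$ and $\gamma>0$ depend only on $n$ and $A$.

Let $\Phi_{s,t}$, $s>0$, be the smooth flow of $b$. Apply the theorem to $u(s,y)=\E\varphi(\Phi_{s,t}(y))$ with $\varphi\in\mathcal C_0^\infty(\R^n)$. Any weak solution $X$ from $(0,x)$ satisfies $\E\varphi(X_t)=\E u(s,X_s)$ for $0<s<t$, and $X_s\to x$ as $s\downarrow0$. Hence $\E\varphi(X_t)=\lim_{s\downarrow0}u(s,x)$, which does not depend on the solution. Since $X_t=\Phi_{s,t}(X_s)$, the law of $X$ on $[s,T]$ is determined for each $s>0$. Letting $s\downarrow0$ gives uniqueness in law.

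The noise $W$ is a measurable function of $X$, so the joint law of $(X,W)$ is unique as well. We conclude by the standard argument (see \cite{Che}). If there were a strong solution $F(W)$, every weak solution would equal $F(W)$ almost surely. This contradicts Step 2. Thus (v) fails, and so does (ii).

\medskip\noindent{\bf Case 2: $n=1$.} Let $\mathcal T$ be the time-one map of $dX=-\sin X\,dt+dW$. Then
\[
\mathcal T(x+2\pi)=\mathcal T(x)+2\pi,\qquad\mathcal T'(x)=\exp\Big(-\int_0^1\cos X_r^x\,dr\Big),
\]
and $\mathcal T''$ has a deterministic bound. The mean of $\mathcal T'$ over a period is one. Moreover $\mathcal T'(0)<1$ on the event, of positive probability, that $X^0$ stays in $(-1,1)$. The strict form of Jensen's inequality gives $\frac1{2\pi}\int_0^{2\pi}\E\sqrt{\mathcal T'(x)}\,dx<1$. Hence there are $\lambda<1$ and $\delta_0>0$ such that
\begin{equation}\label{contr}
\frac1{2\pi}\int_0^{2\pi}\E|\mathcal T(x+z)-\mathcal T(x)|^{1/2}dx\le\lambda|z|^{1/2},\qquad|z|\le\delta_0.
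\end{equation}

Choose an integer $L$ with $\lambda^L\le1/2$, and $k_0$ with $L\sum_{k\ge k_0}\ell_k^2\le T$. Starting at time $0$, lay out consecutive steps $i=0,1,\dots$. Step $i$ has level $k=k_0+\lfloor i/L\rfloor$, duration $\ell_k^2$ and drift $-\ell_k^{-1}\sin(x/\ell_k+\xi_i)$. The phases $\xi_i$ are independent, uniform on $[0,2\pi]$ and independent of $W$. Set $b=0$ from the accumulation time $T_*$ of the steps onwards. By \eqref{cost}, $b\in\LL$.

Take two solutions with the same noise, and let $Z_i$ be their difference at the beginning of step $i$. Let $\tau$ be the first $i$ with $|Z_i|>\delta_0 2^{-k}$, where $k$ is the level of step $i$. Since $\ell_k\ge2^{-k}$, scaling and \eqref{contr} show that $\lambda^{-i}|Z_i|^{1/2}$, stopped at $\tau$, is a supermartingale. Its value at $\tau$ is at least
\[
2^{k-k_0}(\delta_02^{-k})^{1/2}\ge(\delta_02^{-k_0})^{1/2}.
\]
For $Z_0=\delta_02^{-k_0-2}$ we conclude that $\PP(\tau=\infty)\ge1/2$. On this event the two solutions meet at time $T_*$.

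Fix a realization of the phases for which this has positive probability. Solutions are unique before $T_*$, so no flow can be injective at time $T_*$, and (ii) fails. Finally, the reversed paths solve the equation with drift $-b(T-t,x)$ and noise $W_{T-t}-W_T$. With positive probability they are two different solutions from the same point. So (iii) fails for this drift. \qed

\section{Proof of Theorem \ref{thW}}\label{sec7}
\noindent{\bf Part I: sufficiency.} Assume \eqref{W}. Let $(X,W)$ be a weak solution of \eqref{sde}; we may take $s=0$. We show that the law of $X$ is the limit of the laws of $\Phi^N_{0,\cdot}(x)$, where now $\sigma=I$. Set $b=0$ and $f=0$ after $T$. Continue $X$ and $W$ to $[0,\infty)$, enlarging the probability space if necessary.

\emph{Step 1: the coupling.} Fix $N\ge1$. Define $Y$ and $Z=X-Y$ by
\[
dY_t=b_N(t,Y_t)dt+O_tdW_t,\qquad Y_0=x,
\]
where $O_t$ alternates between two regimes.
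\begin{itemize}
\item During a \emph{waiting phase}, $O_t=I$. It lasts until $|Z|=2^{-N}$. We start in such a phase.
\item During the following \emph{excursion}, $O_t=I-2Z_tZ_t^\top/|Z_t|^2$. It lasts until $|Z|=2^{-N-1}$.
\end{itemize}
In each regime the equation for $Y$ has locally Lipschitz coefficients of linear growth. By \eqref{class} and \eqref{moll}, for $1\le j\le N$,
\begin{equation}\label{dr}
|b(t,X_t)-b_N(t,Y_t)|\le3\omega(2^{-j})f(t)\qquad\text{whenever }|Z_t|\le2^{1-j}.
\end{equation}
In a waiting phase $Z$ is absolutely continuous. So each completed waiting phase uses a fixed positive amount of $\int f$, and the number of excursions has a deterministic bound depending on $N$. Thus $Y$ is defined for all times. By L\'evy's characterization, it has the law of $\Phi^N_{0,\cdot}(x)$.

Let $e_t=Z_t/|Z_t|$ during excursions, and let $e_t$ be a fixed unit vector otherwise. Then $B=\int e_t\cdot dW_t$ is a real Brownian motion. During excursions the noise in $Z$ is parallel to $Z$, so
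\begin{equation}\label{rad}
d|Z_t|=e_t\cdot\big(b(t,X_t)-b_N(t,Y_t)\big)dt+2\,dB_t.
\end{equation}
Every excursion ends, since the drift vanishes after $T$.

For $0\le j\le N$, let $Q_j$ be the expected number of excursions in which $|Z|$ reaches $2^{-j}$. It is nondecreasing in $j$. For $j\ge1$, the \emph{$j$-th stage} of such an excursion runs from the first time at which $|Z|=2^{-j}$ until $|Z|$ leaves $(2^{-N-1},2^{1-j})$. Let $\mathcal E_j$ be the expectation of the integral of $f^p$ over all $j$-th stages. Different stages do not overlap, so
\begin{equation}\label{budget}
\sum_{j=1}^N\mathcal E_j\le\int_0^Tf^pdt.
\end{equation}
Since $\PP(\sup_t|Z_t|\ge2^{-j})\le Q_j$, it suffices to prove that $Q_j\to0$ as $N\to\infty$, for each fixed $j$.

\emph{Step 2: three estimates.} Let $1\le j\le N$. We first show that
\begin{equation}\label{Q1}
Q_j\le C2^j\omega(2^{-j}).
\end{equation}
Consider a completed waiting phase together with the following excursion, stopped when $|Z|$ reaches $2^{-j}$. The increment of $|Z|$ over this interval is nonnegative. It is at least $2^{-j-1}$ if $2^{-j}$ is reached. The martingale part of the increment is bounded and has mean zero. By \eqref{dr}, the drift parts over all such intervals add up to at most $3\omega(2^{-j})\int_0^Tf$. Taking expectations gives \eqref{Q1}.

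Second, for every $\gamma>1/2$,
\begin{equation}\label{Q2}
Q_{j-1}\le\gamma Q_j+C_\gamma\theta_j\mathcal E_j.
\end{equation}
Let $h(y)=y-\eps y^2$ with $0<\eps\le1/4$, so that $h\ge0$ and $0\le h'\le1$ on $[0,2]$. During a $j$-th stage, \eqref{om}, \eqref{dr} and \eqref{rad} bound the drift of $h(2^j|Z|)$ by
\[
3\cdot2^j\omega(2^{-j})f-4\eps4^j\le3\theta_j^{1/p}f\,(4^j)^{1-1/p}-4\eps4^j\le C_\eps\theta_jf^p.
\]
The last step is Young's inequality. Optional stopping and summation over the stages yield $h(2)Q_{j-1}\le h(1)Q_j+C_\eps\theta_j\mathcal E_j$. Since $h(1)/h(2)\to1/2$ as $\eps\to0$, this proves \eqref{Q2}.

Third, there is $c>0$ such that, for every $\lambda\ge1$,
\begin{equation}\label{Q3}
Q_{j-1}\le(1-ce^{-\lambda})Q_j\qquad\text{or}\qquad\mathcal E_j\ge c\,\lambda^{p-1}Q_j/\theta_j.
\end{equation}
Put $\tau=4^{-j}/\lambda$ and $\delta=12^{-p}\lambda^{p-1}/\theta_j$. If $I$ is an interval with $|I|\le\tau$ and $\int_If^p\le\delta$, then H\"older's inequality and \eqref{om} give
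\begin{equation}\label{small}
3\omega(2^{-j})\int_If\le3\omega(2^{-j})\tau^{1-1/p}\delta^{1/p}\le2^{-j-2}.
\end{equation}
Call a $j$-th stage that starts at time $S$ \emph{cheap} if $\int_S^{S+\tau}f^p\le\delta$, and \emph{expensive} otherwise. Because $f$ is deterministic, the type of a stage is known at time $S$. Write $\tilde B_r=B_{S+r}-B_S$.

For a cheap stage, consider the event $\{\sup_{r\le\tau}\tilde B_r\le2^{-j-3},\ \tilde B_\tau\le-2^{-j}\}$. By the reflection principle, its conditional probability equals the standard Gaussian measure of $[\sqrt\lambda,\frac54\sqrt\lambda]$. This is at least $ce^{-\lambda}$. On this event, \eqref{rad} and \eqref{small} show that $|Z|\le\frac32\,2^{-j}$ during the stage up to time $S+\tau$. They also show that the stage ends before $S+\tau$, since otherwise $|Z_{S+\tau}|$ would be negative. So the excursion ends without reaching $2^{1-j}$.

For an expensive stage, let $\tau'\le\tau$ satisfy $\int_S^{S+\tau'}f^p=\delta$. The event $\{\sup_{r\le\tau}|\tilde B_r|<2^{-j-3}\}$ has conditional probability at least $c$, because $\tau\le4^{-j}$. On this event $|Z|$ stays in $(\frac12\,2^{-j},\frac32\,2^{-j})$ until $S+\tau'$. So the integral of $f^p$ over the stage is at least $\delta$.

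Let $Q_j^{\rm ch}$ and $Q_j^{\rm ex}$ be the expected numbers of cheap and expensive $j$-th stages. We have shown that
\[
Q_j-Q_{j-1}\ge ce^{-\lambda}Q_j^{\rm ch},\qquad\mathcal E_j\ge c\,\delta\,Q_j^{\rm ex}.
\]
One of $Q_j^{\rm ch},Q_j^{\rm ex}$ is at least $Q_j/2$. This proves \eqref{Q3}.

\emph{Step 3: summation over scales.} Choose $\kappa\le\alpha/2$ of the form $2^{-l}$, $l\in\mathbb N$. Since $\kappa<\alpha$, there is $\gamma\in(1/2,1)$ with $\gamma^{1-\kappa}2^{1-\alpha}\le1$. Let $M\le N$ be good. By \eqref{om} and \eqref{Q1}, $Q_M\le CM^22^{(1-\alpha)M}$. Iterating \eqref{Q2} and using \eqref{budget}, we get
\begin{equation}\label{poly}
Q_j\le\gamma^{M-j}Q_M+C\theta_M\le CM^2,\qquad j\le\kappa M.
\end{equation}

Fix $j_0$ and $q\in(0,1)$, and suppose that $Q_{j_0}\ge q$ for the coupling at level $N$. Let $M$ be good with $M_0\le M\le N$, where $M_0$ is large and independent of $N$. Apply \eqref{Q3} with $\lambda=\frac12\log M$ to the block $\kappa M/2<j\le\kappa M$. By monotonicity and \eqref{poly}, $q\le Q_j\le CM^2$ for $\kappa M/2\le j\le\kappa M$. Hence the first alternative of \eqref{Q3} occurs for at most
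\[
C\sqrt M\log(CM^2/q)\le\kappa M/4
\]
indices of the block. The second alternative holds for the others, and so
\[
\sum_{\kappa M/2<j\le\kappa M}\mathcal E_j\ge c\,q\,\frac{M(\log M)^{p-1}}{\theta_M}.
\]
The blocks for different powers of two are disjoint. By \eqref{budget},
\[
c\,q\sum_{\substack{M_0\le M\le N\\M\text{ good}}}\frac{M(\log M)^{p-1}}{\theta_M}\le\int_0^Tf^pdt.
\]
By \eqref{good}, this is impossible for large $N$. Therefore $Q_{j_0}\to0$, and uniqueness in law follows.

Now let $n=1$, and let $X,X'$ be solutions with the same noise and initial point. Since $X-X'$ is absolutely continuous, $X\vee X'$ and $X\wedge X'$ are also solutions. They are ordered and have the same law, so they coincide. This is pathwise uniqueness.

\medskip\noindent{\bf Part II: necessity.} Suppose that \eqref{W} fails and that $\rho$ is monotone near zero. Then $\rho(r)\to\infty$ as $r\downarrow0$, and $\theta_j=\rho(2^{-j})^p$ for large $j$. For $j\ge j_0$, with $j_0$ large, put
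\[
\lambda_j=16\log j,\qquad\tau_j=4^{-j}/\lambda_j,\qquad t_j=\sum_{i\ge j}\tau_i,\qquad I_j=[t_{j+1},t_j).
\]
Let $f=2^{1-j}/(\tau_j\omega(2^{-j-1}))$ on $I_j$, and $f=0$ at other times. Then $\int_{I_j}f^p\le C\lambda_j^{p-1}/\theta_j$, which is summable. Hence the odd vector field
\[
b(t,x)=f(t)\operatorname{sign}(x_1)\,\omega(|x_1|\wedge1)\,(1,0,\dots,0)
\]
belongs to $\LL$. The probability that $\sup_{t\in I_j}|W^1_t-W^1_{t_{j+1}}|>2^{-j-1}$ is at most $4e^{-\lambda_j/8}=4j^{-2}$. For large $j_0$, with probability at least $3/4$ this happens for no $j\ge j_0$.

On that event, suppose that a solution satisfies $X^1_{t_{j+1}}\ge2^{-j}$. The drift is nonnegative while $X^1\ge0$, so $X^1\ge2^{-j-1}$ throughout $I_j$. Hence
\[
X^1_{t_j}\ge2^{-j}+2^{1-j}-2^{-j-1}\ge2^{1-j}.
\]
By induction, a weak solution started from $(2^{-m},0,\dots,0)$ at time $t_{m+1}$ satisfies $\PP(X^1_{t_{j_0}}\ge2^{1-j_0})\ge3/4$. Extend these solutions as constants on $[0,t_{m+1}]$. They are tight, because $b\in L^1_tL^\infty_x$. A limit as $m\to\infty$ is a weak solution from the origin at time $0$, and it satisfies the same inequality. Since $b$ is odd, $(-X,-W)$ is another weak solution. The laws of $X$ and $-X$ differ. \qed

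\section{Conclusions}
For $1\le p<2$, condition \eqref{S} characterizes the moduli for which all drifts in $L^p_t\mathcal C^\omega_x$ generate stochastic flows of homeomorphisms. In dimension $n\ge2$ it also characterizes strong well-posedness. For monotone $\rho$, the weaker condition \eqref{W} characterizes uniqueness in law, and also pathwise uniqueness on the line. Between the two thresholds every equation in the class determines a unique law. Nevertheless, some of these equations have no strong solution when $n\ge2$, and some have coalescing trajectories when $n=1$.

Three questions are not settled here. The necessity of \eqref{W} is proved only when $\rho$ is monotone near zero. For a diffusion coefficient that is merely Lipschitz, we obtain strong well-posedness but not the flow. Degenerate diffusion coefficients are not covered, since the proof of Theorem \ref{mom} uses ellipticity.

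\end{document}
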